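\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\sqrt{\delta}}
\newcommand{\ccor}{c_{\mathrm{cor}}}
\newcommand{\rice}{\rho_{\mathrm{ice}}}
\newcommand{\tatm}{\tau_{\mathrm{atm}}}
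\newcommand{\tocn}{\tau_{\mathrm{ocean}}}
\newcommand{\Rocn}{R_{\mathrm{ocean}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ret}{Re}
\allowdisplaybreaks

\begin{document}

\title[Global Dynamics of Hibler's Sea Ice Model]{Global Dynamics of Hibler's Sea Ice Model:\\ Stability without Diffusion and Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hibler's coupled sea ice model is shown to be globally strongly well-posed without diffusion in the balance laws, for data near any equilibrium of constant ice strength. Thickness and compactness may have large oscillations, and small winds are allowed. All constants are independent of the regularization parameter $\delta$ if the velocity is measured in units of $\sqrt\delta$. A $\delta$-uniform stability theorem is also proved for the model with diffusion. An example shows that smooth solutions can blow up in finite time and that the scale $\sqrt\delta$ is sharp.
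\end{abstract}

\maketitle

\section{Introduction}

Pack ice yields like a plastic solid under large loads and hardly deforms under small ones. Most climate simulations describe this behaviour by the model of Hibler \cite{Hib79}, which couples a momentum equation for the velocity $u$ to balance laws for the mean thickness $h$ and the compactness $a$. The plastic stress is undefined at zero strain rate and is therefore regularized by means of a parameter $\delta>0$. At strain rates below $\sd$ the ice then creeps like a very viscous fluid. A typical value is $\sd=2\cdot10^{-9}\,\mathrm{s}^{-1}$, so it matters how estimates depend on $\delta$.

Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH22} studied the model with diffusion terms in both balance laws. They proved local strong well-posedness and, for small $\delta$ and without forcing, global well-posedness in a $\delta$-dependent neighbourhood of each constant equilibrium. Time periodic solutions of this parabolic system were found in \cite{BH23}. Brandt and Mehlmann \cite{BM26} extended the theory to landfast ice, and they need $\delta$ to be small only in the limiting case of maximal tensile strength.

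The diffusion terms are, however, artificial. Without them the system is of parabolic-hyperbolic type. Its local well-posedness is due to Liu, Thomas and Titi \cite{LTT22} for a modified stress and to Brandt \cite{Bra25} for the stress considered here, see also \cite{BM26}. Global results for large data concern the momentum equation with prescribed $h$ and $a$, see \cite{DD25,DGH25,Sch26}, or a Voigt regularization of the elastic-viscous-plastic model \cite{BLTT26}. To our knowledge, neither a global existence theorem nor an example of a singularity is available for the coupled system without diffusion.

This article provides both. Theorem~\ref{thm:main} gives global strong solutions without diffusion, and exponential convergence to equilibrium. In comparison with \cite[Theorem~2.3]{BDHH22}, the equilibria may be far from constant, winds and currents are present, $\delta$ need not be small, and the smallness threshold for the ice strength and the wind does not shrink as $\delta\to0$. If $a_0/h_0$ is constant, the wind need not decay in time (Theorem~\ref{thm:wind}). Theorem~\ref{thm:diff} treats the system of \cite{BDHH22} itself; its new feature is the uniformity in $\delta$. All three theorems require $\|u_0\|\le\eps\sd$. Theorem~\ref{thm:blow} exhibits a fixed smooth field $w_0$ such that the solution starting from $u_0=\sd\,w_0$ blows up for all small $\delta$. Thus, in general, the local solutions of \cite{Bra25} are not global, and the power $\sd$ in Theorem~\ref{thm:main} cannot be improved.

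The proof of Theorem~\ref{thm:main} rests on two observations. First, in Lagrangian coordinates the only combination of $h$ and $a$ that needs to be damped is the ice strength. Secondly, the velocity relaxes in time $\sd$ and the strength in time $1/\sd$. We measure the solution locally uniformly on the first scale, with an exponential weight on the second. The main step is a maximal regularity estimate in these norms which is uniform in $\delta$.

Several tools come from the theory of compressible fluids. Maximal regularity in Lagrangian coordinates is used near constant states in \cite{DT23,PZ22}, and it was brought to sea ice in \cite{Bra25}. The effective velocity in Section~\ref{sec:lin} follows Hoff \cite{Hof95} and Haspot \cite{Has11}. The modified energy and the iteration in the proof of Theorem~\ref{thm:wind} are in the spirit of \cite{MN83,Val83}. For weak solutions of two-fluid systems, stability of non-constant equilibria of constant pressure was recently obtained by Vasseur and Zatorska \cite{VZ26}. The barriers with vertical tangents in Section~\ref{sec:blow} are a classical device for minimal surfaces \cite{Fin65}; for the loss of boundary values in the corresponding flow see \cite{LT78}.

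Section~\ref{sec:model} contains the model and the results. In Section~\ref{sec:scale} we rescale the equations and introduce the norms, and Section~\ref{sec:lin} develops the linear theory. The theorems are proved in Sections~\ref{sec:proof}--\ref{sec:blow}.

\section{The Model and Main Results}\label{sec:model}

Let $\Omega\subset\R^2$ be a bounded domain of class $C^2$. Let $\alpha=e^{-2}$, where $e$ is the aspect ratio of the yield ellipse; Euler's number is written $\e$. For $Z\in\R^{2\times2}$ put
\[
\bS Z=(\tr Z)I+\alpha\bigl(Z+Z^T-(\tr Z)I\bigr),\qquad \triangle^2(Z)=Z:\bS Z\ge0 .
\]
We denote by $\Pi=P/2$ one half of the ice strength. The regularized stress of \cite{BDHH22,Bra25} is
\[
\sigma_\delta=\Pi\Bigl(\frac{\bS\nabla u}{\sqrt{\delta+\triangle^2(\nabla u)}}-I\Bigr),\qquad \Pi=\Pi(h,a)=\frac{p^*}{2}\,h\,\e^{-c(1-a)},
\]
with constants $p^*,c>0$. With $m=\rice h$ and $u^\perp=(-u_2,u_1)$, the system reads
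\begin{equation}\label{eq:H}
\left\{\begin{aligned}
m(\partial_tu+u\cdot\nabla u)&=\dv\sigma_\delta-m\ccor u^\perp-mg\nabla H+\tatm+\tocn(u),\\
\partial_th+\dv(hu)&=d_h\Delta h,\\
\partial_ta+\dv(au)&=d_a\Delta a,\\
u|_{\partial\Omega}=0,\quad (u,h,a)|_{t=0}&=(u_0,h_0,a_0).
\end{aligned}\right.
\end{equation}
Here $\tatm$ is the wind stress, $H$ is the sea surface height, and
\[
\tocn(u)=c_o|U-u|\Rocn(U-u)
\]
is the drag exerted by the ocean current $U$. The matrix $\Rocn$ is a rotation, and $\ccor,c_o\ge0$. The fields $\tatm$, $\nabla H$ and $U$ are bounded and measurable on $\R_+\times\R^2$. Either $d_h=d_a=0$, or $d_h,d_a>0$ and $\partial_\nu h=\partial_\nu a=0$ on $\partial\Omega$. As in the global theorem of \cite{BDHH22}, thermodynamic sources are omitted.

Fix $p,q\in(2,\infty)$ with $1/p+1/q<1/2$ and let
\[
X_0=L_q(\Omega)^2,\qquad X_1=\{u\in H^2_q(\Omega)^2:u|_{\partial\Omega}=0\},
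\]
\[
X_\gamma=(X_0,X_1)_{1-1/p,p}=\{u\in B^{2-2/p}_{qp}(\Omega)^2:u|_{\partial\Omega}=0\}\hookrightarrow C^1(\overline\Omega)^2 .
\]
The norms of $L_q(\Omega)$, $H^k_q(\Omega)$ and $W^{k,\infty}(\R^2)$ are written $\|\cdot\|_q$, $\|\cdot\|_{k,q}$ and $\|\cdot\|_{k,\infty}$. A \emph{strong solution} on $[0,T]$ is a solution with $h>0$ on $[0,T]\times\overline\Omega$ and
\[
u\in H^1_p(0,T;X_0)\cap L_p(0,T;X_1),\qquad h,a\in C([0,T];H^1_q)\cap H^1_2(0,T;L_2).
\]
If $d_h,d_a>0$, we also require $h,a\in L_2(0,T;H^2_2)$. A solution is \emph{global} if it is a strong solution on every $[0,T]$. Constants may always depend on $\Omega$, $p$, $q$ and the physical constants. Except in Lemma~\ref{lem:uniq}, they never depend on $\delta$.

We split the stress that wind and ocean exert on ice at rest as
\[
\tatm+\tocn(0)=\nabla\Phi+f ,
\]
where $\Phi$ does not depend on time. For instance, a steady uniform stress corresponds to $f=0$ and $\Phi$ linear on $\Omega$. For $M\ge1$ let
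\[
D_M=\{(h,a)\in H^1_q(\Omega)^2:\ h\ge1/M,\ a\ge0,\ \|h\|_{1,q}+\|a\|_{1,q}\le M\}.
\]

\begin{theorem}[Global well-posedness without diffusion]\label{thm:main}
Let $d_h=d_a=0$, and let $M\ge1$ and $\delta^*>0$ be arbitrary. There are $\eps,\omega,C>0$ with the following property. Let $\delta\in(0,\delta^*]$, $u_0\in X_\gamma$, $(h_0,a_0)\in D_M$, and assume that
\begin{gather*}
\cN:=\frac{\|u_0\|_{X_\gamma}}{\sd}+\|\nabla(\Pi(h_0,a_0)-\Phi)\|_q+\sup_{t>0}\e^{\omega\sd t}\|(f,g\nabla H)(t)\|_{1,\infty}\le\eps,\\
\|\nabla\Phi\|_{2,\infty}+\sd\,\sup_{t>0}\|U(t)\|_{1,\infty}\le\eps .
\end{gather*}
Then \eqref{eq:H} has a unique global solution. Moreover:

a) For all $t\ge0$,
\[
\delta^{-1/2}\|u(t)\|_{X_\gamma}+\|\nabla(\Pi(h,a)(t)-\Phi)\|_q\le C\cN\e^{-\omega\sd t}.
\]

b) $(h,a)(t)$ converges in $H^1_q$ to a pair $(h_\infty,a_\infty)$ for which $\Pi(h_\infty,a_\infty)-\Phi$ is constant, and $\|(h,a)(t)-(h_\infty,a_\infty)\|_q\le C\cN\e^{-\omega\sd t}$.

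c) The flow $\chi$ of $u$ satisfies $\|\chi(t)-\id\|_{2,q}\le C\cN$, and $(h,a)(t)\circ\chi(t)=(h_0,a_0)/\det\nabla\chi(t)$.
\end{theorem}

\begin{remarks}
a) Without forcing, $(0,h_*,a_*)$ is an equilibrium whenever $\Pi(h_*,a_*)$ is constant. These equilibria form an infinite-dimensional family, and the theorem applies near each of them with $h_*>0$ and $a_*\ge0$ in $H^1_q$. Neither $\nabla h_0$ nor $\nabla a_0$ has to be small.

b) By assertion c), the constraint $0\le a\le1$ holds for all times if $a_0\le1-C'\cN$ for a suitable constant $C'$.

c) The proof gives $\triangle(\nabla u)\le C\eps\sd$ and uses the stress law only in this range. It therefore also covers Hibler's original cut-off, in which $\sqrt{\delta+\triangle^2}$ is replaced by $\max\{\sd,\triangle\}$. In that case Lemma~\ref{lem:uniq} applies as long as both solutions satisfy $\triangle<\sd$, and uniqueness follows by continuity in time.
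\end{remarks}

If the floes have uniform thickness, as they do for constant initial states, the forcing need neither decay nor have a potential.

\begin{theorem}[Persistent winds]\label{thm:wind}
Let $d_h=d_a=0$, $\Phi=0$, $\bar h>0$, $b\ge0$ and $\delta^*>0$. Put
\[
y(t)=\delta^{-1/2}\|u(t)\|_{X_\gamma}+\|\nabla\Pi(h,a)(t)\|_q,\qquad \cF=\sup_{t>0}\|(f,g\nabla H)(t)\|_{1,\infty}.
\]
There are $\eps,\omega,C>0$ with the following property. Let $\delta\in(0,\delta^*]$ and $u_0\in X_\gamma$, let $h_0\in H^1_q$ be positive with mean value $\bar h$, and let $a_0=bh_0$. If $y(0)+\cF+\sd\sup_t\|U(t)\|_{1,\infty}\le\eps$, then \eqref{eq:H} has a unique global solution, and
\[
y(t)\le C\bigl(\e^{-\omega\sd t}y(0)+\cF\bigr),\qquad t\ge0 .
\]
\end{theorem}

The next theorem is a $\delta$-uniform version of \cite[Theorem~2.3]{BDHH22}, with less regular initial thickness and compactness. A bar denotes the mean value over $\Omega$.

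\begin{theorem}[Uniform stability with diffusion]\label{thm:diff}
Let $d_h,d_a>0$ and $\tatm=\nabla H=U=0$. Let $h_*>0$, $a_*\ge0$ and $\delta^*>0$ be constants. There are $\eps,\omega,C>0$ such that, whenever $\delta\in(0,\delta^*]$ and
\[
\cN:=\delta^{-1/2}\|u_0\|_{X_\gamma}+\|h_0-h_*\|_{1,q}+\|a_0-a_*\|_{1,q}\le\eps,
\]
system \eqref{eq:H} has a unique global solution, and
\[
\delta^{-1/2}\|u(t)\|_{X_\gamma}+\|h(t)-\bar h_0\|_{1,q}+\|a(t)-\bar a_0\|_{1,q}\le C\cN\e^{-\omega t},\qquad t\ge0.
\]
\end{theorem}

Our last result shows that the condition on $u_0$ in Theorem~\ref{thm:main} is of the right order.

\begin{theorem}[Blow-up]\label{thm:blow}
Let $d_h=d_a=0$ and $\Omega=\{R_1<|x|<R_2\}$ with $R_2<\e^cR_1$. Let $c_o>0$ and let $\Rocn$ be the clockwise rotation by an angle $\theta\in(0,\pi/2]$. On $\Omega$ let
\[
H=0,\qquad U=-\tfrac12\ccor x^\perp,\qquad \tatm=-\tocn(0).
\]
There are $\delta_0,s_0>0$, $w_0\in C_c^\infty(\Omega)^2$ and $h_0,a_0\in C^\infty(\overline\Omega)$, with $h_0>0$, $0<a_0<1$ and $\Pi(h_0,a_0)$ constant, such that the following holds. For every $\delta\in(0,\delta_0]$, the strong solution with data $(\sd\,w_0,h_0,a_0)$ has a maximal existence time $T_+\le s_0\sd$. It satisfies $(h,a)(t)=(h_0,a_0)$ for $t<T_+$, and
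\[
\limsup_{t\to T_+}\|\nabla u(t)\|_{\infty}=\infty .
\]
\end{theorem}

In this example no force acts on ice at rest. Hence, by Theorem~\ref{thm:main}, the data $(\eta\sd\,w_0,h_0,a_0)$ give global solutions for all small $\eta$ and $\delta$. The configuration is a special one. If $\ccor=0$, there is neither wind nor current, and by reflection the orientation of $\Rocn$ is immaterial. If $\ccor>0$, the orientation is opposite to the one used in applications. We do not prove blow-up in arbitrary domains.

\section{Hibler's model on the creep scale}\label{sec:scale}

Put $t=\sd\,s$ and $u=\sd\,w$, and let a prime denote $\partial_s$. Define
\[
\cS(Z)=\frac{\bS Z}{\sqrt{1+\triangle^2(Z)}},\qquad D(U,u)=\tocn(u)-\tocn(0).
\]
Then \eqref{eq:H} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
m(w'+\delta w\cdot\nabla w+\sd\,\ccor w^\perp)&=\dv(\Pi\cS(\nabla w))-\nabla(\Pi-\Phi)\\
&\quad+f-mg\nabla H+D(U,\sd\,w),\\
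h'+\delta\dv(hw)&=\sd\,d_h\Delta h,\\
a'+\delta\dv(aw)&=\sd\,d_a\Delta a .
\end{aligned}
\end{equation}
The linearization of $-\dv\cS(\nabla v)$ at zero is the Lam\'e operator
\[
Lv=-\dv\bS\nabla v=-\alpha\Delta v-\nabla\dv v,
\]
whose form on $H^1_0(\Omega)^2$ is $\fa(v,z)=\int_\Omega\alpha\nabla v:\nabla\bar z+\dv v\,\dv\bar z$.

Given $\mu\in(0,1]$ and a Banach space $E$, we use the norms
\[
[F]_E=\sup_{n\in\mathbb N_0}\e^{\mu n}\|F\|_{L_p(n,n+1;E)},\qquad |F|_E=\sup_{s\ge0}\e^{\mu s}\|F(s)\|_E ,
\]
and we put $\|v\|_{\E}=[v]_{X_1}+[v']_{X_0}$. The trace theorem on each $(n,n+1)$ and a geometric series give
\begin{equation}\label{eq:basic}
[F]_E\le|F|_E,\qquad |v|_{X_\gamma}\le C\|v\|_\E,\qquad \int_0^\infty\|F\|_E\,ds\le\frac2\mu[F]_E .
\end{equation}
Moreover, for $2\mu\le\beta\le1$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:conv}
\int_0^s\e^{-j\beta(s-\sigma)}\|F(\sigma)\|_E^j\,d\sigma\le[F]_E^j\sum_{n\le s}\e^{-j\beta(s-n-1)-j\mu n}\le\frac C\beta\,\e^{-j\mu s}[F]_E^j .
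\end{equation}
The constants do not depend on $\mu$ or $\beta$.

Now let $d_h=d_a=0$. We pass to the Lagrangian velocity $v=w\circ\chi$, where
\begin{equation}\label{eq:flow}
\chi(s)=\id+\delta\int_0^sv\,d\sigma,\qquad J=\det\nabla\chi,\quad A=(\nabla\chi)^{-1},\quad K=JA^T .
\end{equation}
The balance laws are then equivalent to $(h,a)\circ\chi=(h_0,a_0)/J$. Let $\Pi_0=\Pi(h_0,a_0)$, let $\Pi_*$ be its mean value, and put
\[
\hat\Pi=\Pi\Bigl(\frac{h_0}J,\frac{a_0}J\Bigr),\qquad
\rho=\frac{\rice h_0}{\Pi_*},\qquad \kappa=\frac{\Pi_0(1+ca_0)}{\Pi_*},\qquad \hat\kappa=\frac{\hat\Pi(1+ca_0/J)}{\Pi_*}.
\]
Since $J'=\delta J\tr(\nabla vA)$, the function $\pi=(\hat\Pi-\Phi\circ\chi)/\Pi_*$ satisfies
\begin{equation}\label{eq:pi}
\pi'=-\delta\hat\kappa\tr(\nabla vA)-\delta\,\Pi_*^{-1}v\cdot(\nabla\Phi)\circ\chi .
\end{equation}
Only $\nabla\pi$ enters the momentum equation. We therefore regard $\pi$ as an element of the space $Y$ of $H^1_q$-functions modulo constants, normed by $\|\nabla\pi\|_q$.

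Multiply the momentum equation by $J/\Pi_*$ and use Piola's identity $J(\dv T)\circ\chi=\dv((T\circ\chi)K)$. This gives
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
\rho v'+Lv+\nabla\pi+\sd\,\ccor\rho v^\perp&=F_1,& v(0)&=v_0,\\
\pi'+\delta\kappa\dv v&=\delta F_2\quad\text{in }Y,&\pi(0)&=\pi_0,
\end{aligned}\right.
\end{equation}
with $v_0=u_0/\sd$, $\pi_0=(\Pi_0-\Phi)/\Pi_*$ and
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&=\dv\bigl(\Pi_*^{-1}\hat\Pi\,\cS(\nabla vA)K-\bS\nabla v\bigr)-(K-I)\nabla\pi\\
&\quad+\Pi_*^{-1}\bigl(Jf-\rice h_0g\nabla H+JD(U,\sd\,v)\bigr),\\
F_2&=\kappa\dv v-\hat\kappa\tr(\nabla vA)-\Pi_*^{-1}v\cdot(\nabla\Phi)\circ\chi .
\end{aligned}
\end{equation}
Here $f$, $\nabla H$ and $U$ are evaluated at $(\sd\,s,\chi(s))$.

\section{The linearized system: Ellipticity and uniform maximal regularity}\label{sec:lin}

For $N\ge1$ let $\cC_N=\{\rho\in H^1_q:\rho\ge1/N,\ \|\rho\|_{1,q}\le N\}$. This set is compact in $C(\overline\Omega)$. In this section constants may depend on $N$ and $\delta^*$, and $\beta$ denotes small positive constants.

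We use three known results.
\begin{itemize}
\item[(R1)] Let $\mathcal A$ be a normally elliptic second order system with coefficients in $C(\overline\Omega)$ whose Dirichlet problem satisfies the Lopatinskii--Shapiro condition. Then, for large $\lambda$, the operator $\lambda+\mathcal A:X_1\to X_0$ is invertible and has maximal $L_p$-regularity on $\R_+$. The same holds for every real $\lambda$ such that the spectrum of $\lambda+\mathcal A$ lies in the open right half-plane. See \cite[Theorem~8.2]{DHP03} and \cite[Chapters~3 and~6]{PS16}.
\item[(R2)] For $G\in H^1_q$ with mean zero, the Stokes system $-\alpha\Delta v+\nabla\tilde\pi=0$, $\dv v=G$ has a solution $(v,\tilde\pi)\in X_1\times H^1_q$. See \cite{FS94} or \cite[Section~IV.6]{Gal11}.
\item[(R3)] Ne\v cas' inequality: $\|\pi\|_2\le C\|\nabla\pi\|_{H^{-1}}$ for $\pi\in L_2$ with mean zero. See \cite[Chapter~III]{Gal11}.
\end{itemize}

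\begin{lemma}\label{lem:lame}
a) If $\zeta\in C(\overline\Omega;\C)$ and $\Ret\zeta\ge0$, then $-\alpha\Delta-\zeta\nabla\dv:X_1\to X_0$ is a Fredholm operator of index zero. In particular, $L$ is invertible.

b) There are $\mu_0,C>0$ such that for $\rho\in\cC_N$ and $\mu\le\mu_0$ the solution of $\rho z'+Lz=F$, $z(0)=z_0$ satisfies $\|z\|_\E\le C(\|z_0\|_{X_\gamma}+[F]_{X_0})$.
\end{lemma}

\begin{proof}
Let $\rho$ be continuous and positive. The symbol of $\rho^{-1}(-\alpha\Delta-\zeta\nabla\dv)$ has the eigenvalues $\alpha|\xi|^2/\rho$ and $(\alpha+\zeta)|\xi|^2/\rho$, so the operator is normally elliptic. To check the Lopatinskii--Shapiro condition, freeze the coefficients and rotate the boundary to $\{x_2=0\}$. Let $\Ret\lambda\ge0$ and $\xi\in\R$ with $(\lambda,\xi)\neq0$, and let $z(x_2)$ be a decaying solution of the resulting ordinary differential equation with $z(0)=0$. Testing with $z$ gives, in $L_2(\R_+)$,
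\[
(\lambda\rho+\alpha\xi^2)\|z\|^2+\alpha\|\partial_2z\|^2+\zeta\|i\xi z_1+\partial_2z_2\|^2=0 .
\]
The real part shows that $z=0$. Now a) follows from (R1), the compactness of $X_1\hookrightarrow X_0$ and the coercivity of $\fa$.

The operator $\rho^{-1}L$ has compact resolvent. An eigenvalue satisfies $\lambda\int\rho|z|^2=\fa(z,z)$, hence $\lambda\ge2\beta$ with $\beta\in(0,1]$ independent of $\rho\in\cC_N$. By (R1),
\[
\|\e^{\beta s}z\|_{H^1_p(\R_+;X_0)\cap L_p(\R_+;X_1)}\le C\bigl(\|z_0\|_{X_\gamma}+\|\e^{\beta s}F\|_{L_p(\R_+;X_0)}\bigr).
\]
By a Neumann series, $C$ is locally uniform with respect to $\rho\in C(\overline\Omega)$. Hence it is uniform on $\cC_N$. Apply the estimate separately to $z_0$ and to each piece $F\mathbf 1_{(k,k+1)}$. The maximal regularity norm of $z$ on $(n,n+1)$ is then at most
\[
C\e^{-\beta n}\|z_0\|_{X_\gamma}+C\sum_{k\le n}\e^{-\beta(n-k)-\mu k}[F]_{X_0}.
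\]
This proves b) with $\mu_0=\beta/2$.
\end{proof}

The operator $B=-L^{-1}\nabla$ is bounded from $Y$ to $X_1$ and from $L_2$ to $H^1_0$. For $\kappa\in\cC_N$ we define
\[
T_\kappa\pi=\kappa\dv B\pi .
\]
Since $H^1_q$ is an algebra, the operators $T_\kappa$ are bounded on $Y$, uniformly in $\kappa$. They govern the slow relaxation of the ice strength.

\begin{lemma}\label{lem:schur}
There are $\beta,C>0$ such that $\|\e^{-\tau T_\kappa}\|_{\mathcal L(Y)}\le C\e^{-\beta\tau}$ for all $\tau\ge0$ and $\kappa\in\cC_N$.
\end{lemma}

\begin{proof}
Let $\Ret\lambda\ge0$. We first show that $\lambda+T_\kappa$ is injective. Suppose that $(\lambda+T_\kappa)\pi=0$ in $Y$ and put $v=B\pi$, so that $\fa(v,v)=\int\pi\dv\bar v$. If $\lambda\ne0$, choose the representative with $\lambda\pi+\kappa\dv v=0$. Then
\[
\fa(v,v)+\lambda^{-1}\int_\Omega\kappa|\dv v|^2=0 ,
\]
and $v=0$. If $\lambda=0$, then $\kappa\dv v$ is constant. The constant vanishes because $\int\dv v=0$, and again $v=0$. In both cases $\nabla\pi=-Lv=0$.

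Next we solve $(\lambda+T_\kappa)\pi=G$. For $\lambda=0$, choose the representative with $\int G/\kappa=0$ and apply (R2) to $G/\kappa$. Then $\pi=\tilde\pi+\dv v$ satisfies $B\pi=v$ and $T_\kappa\pi=G$. For $\lambda\neq0$, consider the operator
\[
L_\lambda v=Lv-\lambda^{-1}\nabla(\kappa\dv v)=-\alpha\Delta v-(1+\kappa/\lambda)\nabla\dv v-\lambda^{-1}(\dv v)\nabla\kappa .
\]
The last term is compact from $X_1$ to $X_0$, so $L_\lambda$ has index zero by Lemma~\ref{lem:lame}. Testing with $v$ as above shows that $L_\lambda$ is injective. Hence we can solve $L_\lambda v=-\lambda^{-1}\nabla G$, and $\pi=(G-\kappa\dv v)/\lambda$ is the required solution.

We claim that the inverses are bounded uniformly in $\Ret\lambda\ge0$ and $\kappa\in\cC_N$. Otherwise there are $\lambda_n$, $\kappa_n$ and $\pi_n$ with $\|\pi_n\|_Y=1$ and $(\lambda_n+T_{\kappa_n})\pi_n\to0$. The $\lambda_n$ are bounded. Along a subsequence, $\lambda_n\to\lambda$, $\kappa_n\to\kappa\in\cC_N$ uniformly, and $\pi_n\to\pi$ weakly in $Y$. Then $\dv B\pi_n\to\dv B\pi$ uniformly, so $(\lambda+T_\kappa)\pi=0$ and $\pi=0$. Consequently
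\[
\|(T_{\kappa_n}-T_\kappa)\pi_n\|_Y\le C\|\kappa_n-\kappa\|_\infty+2N\|\dv B\pi_n\|_\infty\to0 .
\]
Thus $(\lambda+T_\kappa)\pi_n\to0$, which contradicts the invertibility of $\lambda+T_\kappa$.

By a Neumann series, the uniform bound extends to a half-plane $\Ret\lambda\ge-\beta$. Let $\Lambda>\beta+1+\sup_\kappa\|T_\kappa\|$. The Dunford integral of $\e^{\lambda\tau}(\lambda+T_\kappa)^{-1}$ over the boundary of $\{\Ret\lambda\le-\beta,\ |\lambda|\le\Lambda\}$ yields the assertion.
\end{proof}

\begin{proposition}\label{prop:lin}
There are $\omega,C>0$ such that the following holds for $\delta\in(0,\delta^*]$, $\mu=\omega\delta$ and $\rho,\kappa\in\cC_N$. If
\[
\cZ:=\|v_0\|_{X_\gamma}+\|\pi_0\|_Y+[F_1]_{X_0}+[F_2]_Y<\infty,
\]
then \eqref{eq:lin} has a unique solution, and $\|v\|_\E+|\pi|_Y\le C\cZ$.
\end{proposition}

\begin{proof}
The operator $(v,\pi)\mapsto(\rho^{-1}Lv,\delta\kappa\dv v)$ on $X_0\times Y$, with domain $X_1\times Y$, is triangular. It therefore has maximal regularity on bounded intervals. The other terms in \eqref{eq:lin} are bounded perturbations, so there is a unique solution on every bounded interval. All estimates below are causal. We may thus restrict the norms to $(0,n)$, where they are finite, and let $n\to\infty$ at the end. We take the constants $\beta$ so small that $\beta\delta^*\le1$, and $\omega$ so small that $2\omega\le\beta$ and $\omega\delta^*\le\mu_0$.

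\emph{Step 1: an energy estimate.} Choose the representatives with $\int\pi/\kappa=\int F_2/\kappa=0$. Then the second equation of \eqref{eq:lin} holds pointwise, and (R3) gives $\fa(B\pi,B\pi)\ge\beta\|\pi\|_2^2$. Testing \eqref{eq:lin} with $v$ and $\pi/(\delta\kappa)$, we obtain
\[
\frac{d}{ds}\int_\Omega\Bigl(\frac{\rho|v|^2}2+\frac{\pi^2}{2\delta\kappa}\Bigr)+\fa(v,v)=\int_\Omega\Bigl(F_1\cdot v+\frac{\pi F_2}\kappa\Bigr).
\]
Since $-\int\nabla\pi\cdot B\pi=\fa(B\pi,B\pi)$, we also have
\begin{align*}
\frac d{ds}\int_\Omega\rho v\cdot B\pi&=\fa(B\pi,B\pi)-\fa(v,B\pi)+\int_\Omega(F_1-\sd\,\ccor\rho v^\perp)\cdot B\pi\\
&\quad+\delta\int_\Omega\rho v\cdot B(F_2-\kappa\dv v)\\
&\ge\tfrac\beta2\|\pi\|_2^2-C\bigl(\|\nabla v\|_2^2+\|F_1\|_2^2+\|F_2\|_2^2\bigr).
\end{align*}
For small $\eta>0$, independent of $\delta$, put
\[
E=\int_\Omega\Bigl(\frac{\rho|v|^2}2+\frac{\pi^2}{2\delta\kappa}-\eta\rho v\cdot B\pi\Bigr).
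\]
Then $\delta E$ is comparable to $\delta\|v\|_2^2+\|\pi\|_2^2$, uniformly in $\delta\le\delta^*$. Moreover, $E$ dissipates a fixed multiple of $\|\nabla v\|_2^2+\|\pi\|_2^2$, which dominates $\delta E$. With a new $\beta$ we get
\[
E'+2\beta\delta E\le C(\|F_1\|_2^2+\|F_2\|_2^2).
\]
Using \eqref{eq:conv} with $\beta\delta$ in place of $\beta$, we find $\delta E(s)\le C\e^{-2\mu s}\cZ^2$. In particular,
\begin{equation}\label{eq:low}
\sd\,|v|_{L_2}\le C\cZ .
\end{equation}

\emph{Step 2: decoupling.} The effective velocity $z=v-B\pi$ satisfies $Lz=Lv+\nabla\pi$. Therefore
\begin{align*}
\rho z'+Lz&=F_1-\sd\,\ccor\rho v^\perp-\delta\rho B(F_2-\kappa\dv v),\\
\pi'+\delta T_\kappa\pi&=\delta(F_2-\kappa\dv z).
\end{align*}
Since $B$ maps $L_2$ into $H^1_0\hookrightarrow L_q$, Lemma~\ref{lem:lame} gives
\[
\|z\|_\E\le C\cZ+C\sd\,[v]_{H^1_2}.
\]
Lemma~\ref{lem:schur} and \eqref{eq:conv} give $|\pi|_Y\le C\cZ+C[z]_{X_1}$. As $v=z+B\pi$, it follows by interpolation that
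\[
[v]_{X_1}+|\pi|_Y\le C\cZ+C\sd\,[v]_{H^1_2}\le C\cZ+\tfrac12[v]_{X_1}+C\sd\,[v]_{L_2}.
\]
By \eqref{eq:low}, the left-hand side is at most $C\cZ$. The bound for $[v']_{X_0}$ now follows from the first equation of \eqref{eq:lin}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:wind}}\label{sec:proof}

We begin with uniqueness, for which no smallness is needed.

\begin{lemma}\label{lem:uniq}
With or without diffusion, \eqref{eq:H} has at most one strong solution on $[0,T]$.
\end{lemma}

\begin{proof}
Let $(u_i,h_i,a_i)$, $i=1,2$, be strong solutions with stresses $\sigma_i$, and denote differences by a tilde. The gradients $\nabla u_i$ are bounded. By the Cauchy--Schwarz inequality, the derivative of $Z\mapsto\bS Z/(\delta+\triangle^2(Z))^{1/2}$ dominates $\delta(\delta+\triangle^2(Z))^{-3/2}\,\bS$ as a quadratic form, cf.\ \cite[Proposition~4.1]{BDHH22}. Since $\int\triangle^2(\nabla\tilde u)=\fa(\tilde u,\tilde u)$, we obtain
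\[
\int_\Omega(\sigma_1-\sigma_2):\nabla\tilde u\ge\beta\|\nabla\tilde u\|_2^2-C\bigl(\|\tilde h\|_2^2+\|\tilde a\|_2^2\bigr)
\]
for some $\beta>0$. We test
\begin{align*}
m_1(\partial_t\tilde u+u_1\cdot\nabla\tilde u)&=\dv(\sigma_1-\sigma_2)-m_1(\tilde u\cdot\nabla u_2+\ccor\tilde u^\perp)+\tocn(u_1)-\tocn(u_2)\\
&\quad-\rice\tilde h\,(\partial_tu_2+u_2\cdot\nabla u_2+\ccor u_2^\perp+g\nabla H)
\end{align*}
with $\tilde u$. Let $q_*=2q/(q-2)$. By the balance law for $h_1$, the left-hand side gives $\frac12\frac d{dt}\int m_1|\tilde u|^2$, up to a term bounded by $Cd_h\|\nabla h_1\|_q\|\nabla\tilde u\|_2\|\tilde u\|_{q_*}$. The last term on the right contributes at most $C(1+\|\partial_tu_2\|_q)\|\tilde h\|_2\|\tilde u\|_{q_*}$. Testing the equation for $\tilde h$ with $\tilde h$ gives
\[
\frac{d}{dt}\|\tilde h\|_2^2\le C\|\tilde h\|_2^2+C\|h_2\|_{1,q}\|\nabla\tilde u\|_2\|\tilde h\|_2 ,
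\]
and likewise for $\tilde a$. Now use $\|\tilde u\|_{q_*}\le\eta\|\nabla\tilde u\|_2+C_\eta\|\tilde u\|_2$ and Young's inequality. The function $\phi=\int m_1|\tilde u|^2+\tilde h^2+\tilde a^2$ then satisfies $\partial_t\phi\le C(1+\|\partial_tu_2\|_q^2)\phi$. Since $p>2$, Gronwall's lemma gives $\phi=0$.
\end{proof}

Assume now the hypotheses of Theorem~\ref{thm:main}. There is $N=N(M)$ such that $\rho,\kappa\in\cC_N$ and $1/N\le\Pi_*\le N$. Let $\omega$ be given by Proposition~\ref{prop:lin} and put $\mu=\omega\delta$, so that $\e^{\mu s}=\e^{\omega\sd t}$. Let $\mathbb B_R$ be the set of all $(v,\pi)$ with
\[
\|(v,\pi)\|:=\|v\|_\E+|\pi|_Y\le R .
\]
For such pairs we define $F_1$ and $F_2$ by \eqref{eq:flow} and \eqref{eq:F}, treating $\pi$ as an independent unknown.

\begin{lemma}\label{lem:nonlin}
If $R$ and $\eps$ are small, then $(F_1,F_2)$ is Lipschitz continuous on $\mathbb B_R$ with constant $C(R+\eps)$, with respect to the norm $[F_1]_{X_0}+[F_2]_Y$. Moreover, $F_2(0)=0$ and $[F_1(0)]_{X_0}\le C\cN$.
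\end{lemma}

\begin{proof}
The map $v\mapsto\chi-\id$ is linear, and by \eqref{eq:basic}
\begin{equation}\label{eq:chi}
\sup_{s\ge0}\|\chi(s)-\id\|_{2,q}\le\delta\int_0^\infty\|v\|_{X_1}\,ds\le\frac2\omega\|v\|_\E .
\end{equation}
Let $\bA$ be the Banach algebra $L_\infty(\R_+;H^1_q)$. The functions
\[
A-I,\quad K-I,\quad J-1,\quad \hat\Pi-\Pi_0,\quad \hat\kappa-\kappa
\]
are power series in the entries of $\nabla\chi-I$ without constant term. They converge in $\bA$, with a radius and bounds that depend only on $M$. Hence each of them is of size $CR$ in $\bA$ and is Lipschitz continuous in $v$ with constant $C$. By Poincar\'e's inequality, $\|\Pi_0/\Pi_*-1\|_{1,q}\le C\|\nabla\Pi_0\|_q\le C\eps$.

Put $\|Z\|_\bW=[Z]_{H^1_q}+|Z|_{L_\infty}$. Then $\|\nabla v\|_\bW\le C\|v\|_\E$ and $\|GZ\|_\bW\le C\|G\|_\bA\|Z\|_\bW$. The function $Q(Z)=\cS(Z)-\bS Z$ is smooth and vanishes at zero together with its derivative. For $\|Z_i\|_\infty\le1$, the chain rule gives
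\begin{align*}
\|Q(Z_1)-Q(Z_2)\|_{1,q}&\le C(\|Z_1\|_\infty+\|Z_2\|_\infty)\|Z_1-Z_2\|_{1,q}\\
&\quad+C(\|Z_1\|_{1,q}+\|Z_2\|_{1,q})\|Z_1-Z_2\|_\infty .
\end{align*}
Together with the corresponding pointwise bound, this yields
\begin{equation}\label{eq:Q}
\|Q(Z_1)-Q(Z_2)\|_\bW\le C(\|Z_1\|_\bW+\|Z_2\|_\bW)\|Z_1-Z_2\|_\bW .
\end{equation}

The matrix under the divergence in $F_1$ equals
\[
\Pi_*^{-1}\hat\Pi\,Q(\nabla vA)K+\bigl(\Pi_*^{-1}\hat\Pi\,\bS(\nabla vA)K-\bS\nabla v\bigr).
\]
By \eqref{eq:Q}, the first term has Lipschitz constant $CR$ in $\bW$. The second term is linear in $\nabla v$, with coefficients that are of size $C(R+\eps)$ in $\bA$ and Lipschitz continuous in $v$. So it has Lipschitz constant $C(R+\eps)$ in $\bW$. The same argument applies to $\kappa\dv v-\hat\kappa\tr(\nabla vA)$. The term $(K-I)\nabla\pi$ is handled by $[G\nabla\pi]_{X_0}\le C\|G\|_\bA|\pi|_Y$.

It remains to treat the forcing. The chain rule gives
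\[
\|(\nabla\Phi)\circ\chi\|_\bA\le C\eps,\qquad \|(\nabla\Phi)\circ\chi_1-(\nabla\Phi)\circ\chi_2\|_\bA\le C\eps\sup_s\|\chi_1-\chi_2\|_{2,q},
\]
which settles the last term of $F_2$. At time $s$, the fields $f$ and $g\nabla H$ are bounded by $\cN\e^{-\mu s}$ in $W^{1,\infty}$. By \eqref{eq:chi}, their contributions to $F_1$ have size and Lipschitz constant at most $C\cN\le C\eps$. Finally, the derivative of $x\mapsto|x|x$ is Lipschitz continuous and vanishes at zero. Hence $D(U,u)=\Gamma(U,u)u$, where $\Gamma$ is Lipschitz continuous and $\Gamma(0,0)=0$. The matrix $\sd\,\Gamma(U\circ\chi,\sd\,v)$ is bounded by $C(\eps+R)$ and is Lipschitz continuous in $v$ with constant $C$, both in the supremum norm. So the drag has Lipschitz constant $C(R+\eps)$ as well.

At $(v,\pi)=0$ only the terms with $f$ and $\nabla H$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K(v,\pi)$ be the solution of the linear problem \eqref{eq:lin} with right-hand sides $F_i(v,\pi)$ and with the initial data $v_0,\pi_0$ of Section~\ref{sec:scale}. By Proposition~\ref{prop:lin} and Lemma~\ref{lem:nonlin}, $\|\mathcal K(0)\|\le C_0\cN$, and $\mathcal K$ has Lipschitz constant $C_1(R+\eps)$ on $\mathbb B_R$. Take $R=2C_0\cN$, and take $\eps$ so small that Lemma~\ref{lem:nonlin} applies and $C_1(2C_0+1)\eps\le1/2$. Then $\mathcal K$ is a contraction of $\mathbb B_R$. Let $(v,\pi)$ be its fixed point. Both $\pi$ and $(\hat\Pi-\Phi\circ\chi)/\Pi_*$ satisfy \eqref{eq:pi} in $Y$, with the same initial value, so they agree in $Y$.

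By \eqref{eq:chi} we may assume $|\nabla\chi-I|\le1/2$. Extended by zero, $\chi(s)-\id$ is then a contraction of $\R^2$. Hence $\chi(s)$ is a homeomorphism of $\R^2$ that fixes the complement of $\Omega$. It restricts to a $C^1$-diffeomorphism of $\overline\Omega$, whose inverse is bounded in $H^2_q$. Composition with $\chi(s)^{-1}$ is uniformly bounded on $L_q$, $H^1_q$ and $X_1$, and by interpolation on $X_\gamma$. By density of smooth functions, $G\circ\chi^{-1}\in H^1_q$ depends continuously on $(G,\chi)\in H^1_q\times C^1$. Therefore
\[
w=v\circ\chi^{-1},\qquad (h,a)=\bigl((h_0,a_0)/J\bigr)\circ\chi^{-1}
\]
solve \eqref{eq:scaled} and define a global solution of \eqref{eq:H}. It is unique by Lemma~\ref{lem:uniq}.

Assertions a) and c) follow from $\|(v,\pi)\|\le2C_0\cN$, \eqref{eq:basic} and \eqref{eq:chi}. By \eqref{eq:chi}, $\chi(s)$ converges in $H^2_q$, so $(h,a)$ converges in $H^1_q$. By a), $\Pi-\Phi$ is constant in the limit. Finally,
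\[
\|\partial_th\|_q=\|\dv(hu)\|_q\le C\cN\sd\,\e^{-\omega\sd t},
\]
and likewise for $a$. Integration from $t$ to $\infty$ gives the rate in b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wind}]
The map $\xi\mapsto\Pi(\xi,b\xi)$ is a diffeomorphism of $(0,\infty)$, and a continuous function with mean $\bar h$ takes the value $\bar h$. Hence there are $M$ and $\eps_1>0$ such that every positive $h\in H^1_q$ with mean $\bar h$ and $\|\nabla\Pi(h,bh)\|_q\le\eps_1$ satisfies $(h,bh)\in D_M$. Let $\eps_0\le\eps_1$, $\omega$ and $C_0\ge1$ be the constants of Theorem~\ref{thm:main} for this $M$. Define $T$ by $C_0\e^{-\omega T}=1/2$ and put $t_k=kT/\sd$.

Suppose that the solution exists up to time $t_k$ and that $y(t_k)+\e^{\omega T}\cF\le\eps_0$. The mean of $h$ and the relation $a=bh$ are conserved. So we may apply Theorem~\ref{thm:main} with initial time $t_k$ and with $f$ and $\nabla H$ set to zero after $t_{k+1}$. This extends the solution to $t_{k+1}$, with
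\[
\sup_{[t_k,t_{k+1}]}y\le C_0\bigl(y(t_k)+\e^{\omega T}\cF\bigr),\qquad y(t_{k+1})\le\tfrac12y(t_k)+C_0\cF .
\]
If $(1+2C_0+\e^{\omega T})\eps\le\eps_0$, induction gives $y(t_k)\le2^{-k}y(0)+2C_0\cF$ for all $k$. The assertion follows, with $(\log2)/T$ in place of $\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:diff}

We stay in Eulerian coordinates and use the weight $\mu=\omega\sd$, with $\omega$ small. Put $\Pi_*=\Pi(h_*,a_*)$, $\rho=\rice h_*/\Pi_*$, $k=h-\bar h_0$ and $l=a-\bar a_0$. Then \eqref{eq:scaled} reads
\begin{equation}\label{eq:lind}
\left\{\begin{aligned}
\rho w'+Lw+\nabla(k/h_*+cl)+\sd\,\ccor\rho w^\perp&=F_1,\\
k'-\sd\,d_h\Delta k+\delta h_*\dv w&=\delta F_2,\\
l'-\sd\,d_a\Delta l+\delta a_*\dv w&=\delta F_3,
\end{aligned}\right.
\end{equation}
where $F_2=-\dv((h-h_*)w)$, $F_3=-\dv((a-a_*)w)$ and
\begin{align*}
F_1&=\dv\bigl(\Pi_*^{-1}\Pi\cS(\nabla w)-\bS\nabla w\bigr)-\Bigl(\frac{\partial_h\Pi}{\Pi_*}-\frac1{h_*}\Bigr)\nabla k-\Bigl(\frac{\partial_a\Pi}{\Pi_*}-c\Bigr)\nabla l\\
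&\quad-\frac{\rho}{h_*}\Bigl((h-h_*)(w'+\sd\,\ccor w^\perp)+\delta h\,w\cdot\nabla w\Bigr)+\Pi_*^{-1}D(0,\sd\,w).
\end{align*}
The functions $k$, $l$, $F_2$ and $F_3$ have mean zero.

\begin{lemma}\label{lem:diff}
Regard \eqref{eq:lind} as a linear system, in which $k(0)$, $l(0)$, $F_2$ and $F_3$ have mean zero. There are $\omega,C>0$ such that for all $\delta\in(0,\delta^*]$ its solution satisfies $\|w\|_\E+|(k,l)|_{H^1_q}\le C\cZ$, where
\[
\cZ=\|w(0)\|_{X_\gamma}+\|(k,l)(0)\|_{1,q}+[F_1]_{X_0}+|(F_2,F_3)|_{L_q}.
\]
\end{lemma}

\begin{proof}
On functions with mean zero, the Neumann heat semigroup at time $\tau$ has norm at most $C\e^{-\beta\tau}$ on $H^1_q$, and at most $C\tau^{-1/2}\e^{-\beta\tau}$ from $L_q$ to $H^1_q$. Together with Lemma~\ref{lem:lame}, a contraction argument on short intervals gives a unique solution on each bounded interval, with $k$ and $l$ continuous in $H^1_q$. By maximal $L_2$-regularity, $k,l\in H^1_2(L_2)\cap L_2(H^2_2)$ on such intervals. As before, we may assume that all norms are finite.

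Since $\delta\int_0^\infty(\sd\,\sigma)^{-1/2}\e^{-\beta\sd\sigma/2}d\sigma=C\sd$, Duhamel's formula gives
\[
|k|_{H^1_q}\le C\cZ+C\sd\,h_*|\dv w|_{L_q},\qquad |l|_{H^1_q}\le C\cZ+C\sd\,a_*|\dv w|_{L_q}.
\]
By Lemma~\ref{lem:lame}, \eqref{eq:basic} and the compactness of $X_\gamma\hookrightarrow H^1_q$,
\[
\|w\|_\E+|(k,l)|_{H^1_q}\le C\cZ+C\sd\,|w|_{H^1_q}\le C\cZ+\tfrac12\|w\|_\E+C\sd\,|w|_{L_2}.
\]
It remains to bound the last term. If $a_*>0$, put
\[
E=\rho\|w\|_2^2+\delta^{-1}\bigl(h_*^{-2}\|k\|_2^2+ca_*^{-1}\|l\|_2^2\bigr).
\]
The coupling terms cancel in $E'$. The dissipation dominates a multiple of $\|\nabla w\|_2^2+\delta^{-1/2}\|\nabla(k,l)\|_2^2$. By Poincar\'e's inequality we get $E'+2\beta\sd\,E\le C\sum_i\|F_i\|_2^2$, and \eqref{eq:conv} yields $\sd\,|w|_{L_2}\le C\cZ$. If $a_*=0$, we already know that $|l|_{H^1_q}\le C\cZ$. We then omit $l$ from $E$, include $c\nabla l$ in $F_1$ and argue in the same way.
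\end{proof}

On the ball $\|w\|_\E+|(k,l)|_{H^1_q}\le R$, the functions $h-h_*$ and $a-a_*$ are of size $C(R+\eps)$ in $\bA$. The same is then true of $\Pi/\Pi_*-1$ and of the coefficients of $\nabla k$ and $\nabla l$ in $F_1$. All of them are Lipschitz continuous in $(k,l)$. By \eqref{eq:Q}, the product estimates in the proof of Lemma~\ref{lem:nonlin} and $|w|_{C^1}\le C\|w\|_\E$, the map $(F_1,F_2,F_3)$ has Lipschitz constant $C(R+\eps)$ in the norms of Lemma~\ref{lem:diff}. It vanishes at $(w,k,l)=0$. For small $\eps$, the contraction principle thus gives a solution with $\|w\|_\E+|(k,l)|_{H^1_q}\le C\cN$, and in particular with $h>0$. Since $\e^{\mu s}=\e^{\omega t}$, this is the asserted estimate. Uniqueness follows from Lemma~\ref{lem:uniq}. \qed

\section{Proof of Theorem \ref{thm:blow}}\label{sec:blow}

The idea is to balance the centrifugal and Coriolis forces of a circular shear flow by the radial part of the ocean drag. The system then reduces to a scalar equation with bounded flux.

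Let $r=|x|$, $e_r=x/r$ and $e_\vartheta=e_r^\perp$. We look for solutions with time-independent radial $h=h_0$ and $a=a_0$, with constant $\Pi$, and with
\[
u=r\,\psi(t,r)\,e_\vartheta,\qquad \psi\ge0 .
\]
The balance laws hold, since $\dv u=0$ and $u\cdot e_r=0$. We have $u\cdot\nabla u=-r\psi^2e_r$, $u^\perp=-r\psi e_r$ and
\[
\sigma_\delta=-\Pi I+\tau\,(e_r\otimes e_\vartheta+e_\vartheta\otimes e_r),\qquad \tau=\frac{\Pi\alpha r\psi_r}{\sqrt{\delta+\alpha r^2\psi_r^2}} .
\]
Thus $\dv\sigma_\delta=r^{-2}(r^2\tau)_r\,e_\vartheta$. Moreover, $U-u=-r(\psi+\ccor/2)e_\vartheta$ and $\Rocn e_\vartheta=\cos\theta\,e_\vartheta+\sin\theta\,e_r$, so that
\[
\tatm+\tocn(u)=-c_or^2(\psi^2+\ccor\psi)(\cos\theta\,e_\vartheta+\sin\theta\,e_r).
\]
For radial $H$, the two components of the momentum equation are therefore
\begin{align}
mg\,\partial_rH&=r(\psi^2+\ccor\psi)(m-c_or\sin\theta),\label{eq:rad}\\
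mr\,\partial_t\psi&=r^{-2}(r^2\tau)_r-c_or^2\cos\theta\,(\psi^2+\ccor\psi).\label{eq:azi}
\end{align}

We choose $h_0=c_or\sin\theta/\rice$. Then \eqref{eq:rad} holds with $H=0$, whatever $\psi$ is. Since $R_2<\e^cR_1$, there is a constant $\Pi$ with $p^*\e^{-c}\max h_0<2\Pi<p^*\min h_0$. We put
\[
a_0=1+c^{-1}\log\bigl(2\Pi/(p^*h_0)\bigr)\in(0,1).
\]
With $\psi=\sqrt{\delta/\alpha}\,W(s,r)$, $t=\sd\,s$ and $\varphi(\xi)=\xi/\sqrt{1+\xi^2}$, equation \eqref{eq:azi} becomes
\begin{equation}\label{eq:W}
W_s=\cP W-b_2(r)\bigl(\alpha^{-1/2}\delta W^2+\ccor\sd\,W\bigr),\qquad W(s,R_1)=W(s,R_2)=0,
\end{equation}
where
\[
\cP W=b_1(r)\bigl(r^2\varphi(rW_r)\bigr)_r,\qquad b_1=\frac{\alpha\Pi}{mr^3}>0,\qquad b_2=\frac{c_or\cos\theta}m\ge0 .
\]

Let $W(0)=W_0\in C_c^\infty(R_1,R_2)$ with $0\le W_0\le W^*$. We apply the theory of uniformly parabolic quasilinear equations \cite[Chapter~VI]{LSU68} after modifying $\varphi$ outside larger and larger bounded intervals. This gives a classical solution of \eqref{eq:W} on a maximal interval $[0,s_+)$, and $W_r$ is unbounded if $s_+<\infty$. By the maximum principle, $0\le W\le W^*$.

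\begin{lemma}\label{lem:blow}
There are $W_0$ and $s_0,\delta_0>0$ such that $s_+\le s_0$ for all $\delta\in(0,\delta_0]$.
\end{lemma}

\begin{proof}
Fix $R_1<r_1<r_2<R_2$. The function $V_1(r)=\arccos(R_1/r)$ satisfies $\varphi(r\partial_rV_1)=R_1/r$. Hence
\[
\cP V_1=R_1b_1\ge3\lambda,\qquad \lambda:=\tfrac13R_1\min b_1 ,
\]
and $V_1$ has slope $+\infty$ at $R_1$.

Next let $\ell$ be affine with $\ell(r_1)=1$ and $\ell(r_2)=-1$. Define $V_2$ on $[r_1,r_2]$ by $r\partial_rV_2=\ell/\sqrt{1-\ell^2}$ and $\max V_2=0$. This function is continuous, since the singularities of its derivative are integrable. It has slope $+\infty$ at $r_1$ and $-\infty$ at $r_2$, and $\cP V_2=b_1(r^2\ell)_r$ is bounded. Put
\[
s_0=3/\lambda,\qquad \Lambda=2\lambda+\sup|\cP V_2|,\qquad W^*=3+\Lambda s_0+\max|V_2| .
\]
Choose $W_0$ as above with $W_0=W^*$ on $[r_1,r_2]$. Choose $\delta_0$ so small that the damping term in \eqref{eq:W} is at most $\lambda$ for $0\le W\le W^*$ and $\delta\le\delta_0$. Suppose that $s_+>s_0$.

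Consider a function $\underline W=V(r)+\lambda's+\mathrm{const}$ on a rectangle $[0,s_0]\times[r_-,r_+]$, where $\lambda'+\lambda<\cP V$ in $(r_-,r_+)$. The maximum of $\underline W-W$ is not attained at a point with $s>0$ and $r_-<r<r_+$. Indeed, at such a point $W_r=V_r$, $W_{rr}\ge V_{rr}$ and $W_s\le\lambda'$. This would give $\lambda'\ge W_s\ge\cP V-\lambda>\lambda'$. Since $W_r$ is bounded on $[0,s_0]$, the maximum is also not attained at $r_-$ if $V$ has slope $+\infty$ there, nor at $r_+$ if $V$ has slope $-\infty$ there.

First take $\underline W=W^*+V_2-\Lambda s$ on $[r_1,r_2]$. The maximum of $\underline W-W$ is attained at $s=0$, where it is nonpositive. Hence $W(s,r_1)\ge3$ for $s\le s_0$.

Now take $\underline W=V_1-2+\lambda s$ on $[R_1,r_1]$. The maximum of $\underline W-W$ is attained at $s=0$ or at $r=r_1$. As $0\le V_1<2$, we have $\underline W<0\le W$ in the first case and $\underline W<3\le W$ in the second. So $\underline W<W$ everywhere. But $\underline W(s_0,R_1)=1$ and $W(s_0,R_1)=0$, a contradiction.
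\end{proof}

Put $w_0=\alpha^{-1/2}W_0(r)\,x^\perp$ and $T_+=\sd\,s_+\le s_0\sd$. We have constructed a strong solution of \eqref{eq:H} on every $[0,T]$ with $T<T_+$, and $\nabla u$ is unbounded as $t\to T_+$. By Lemma~\ref{lem:uniq}, a strong solution on $[0,T_+]$ would coincide with it for $t<T_+$. Such a solution would have a bounded gradient, so it does not exist. \qed

\begin{remark}
The proof of Lemma~\ref{lem:blow} only uses that $b_1>0$ and $b_2\ge0$ are smooth. We may therefore take $h_0$ and $a_0$ constant and any $\theta\in[-\pi/2,\pi/2]$, provided $H$ is \emph{defined} by \eqref{eq:rad} for $t<T_+$. The balance laws then hold for all $d_h,d_a\ge0$. Hence gradient blow-up also occurs in the parabolic system of \cite{BDHH22} without thermodynamic sources, if one admits a time-dependent sea surface slope with $\|\nabla H\|_\infty\le C\sd$.
\end{remark}

\end{document}
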